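\documentclass[prd,aps,floats,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Guided-Worm Simulations through a Second-Order Phase Transition
       without a Random Walk in Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized-ensemble simulations cross the critical region by a random
walk. For the 2D Ising model we prove that multibondic cluster
simulations need, whatever their weights, at least of order $L$ sweeps
per cycle through the half-maximum range of the specific heat, and of
order $L^2$ sweeps per cycle through all temperatures. We then remove
the random walk. Worms guided by inverse Kasteleyn matrices carry the
model on an $L\times L$ torus from zero to infinite temperature while it
stays exactly in equilibrium. No weight recursion is needed, successive
passes are independent, and one pass through all temperatures costs
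$O(L^2)$ operations on average, which is optimal. The dynamical exponent
for covering the critical range is thus $z=0$, compared with the measured
values $1.04\,(2)$ for Wang-Landau/multibondic and $0.55\,(2)$ for
parallel-tempering cluster simulations. The construction is specific to
two dimensions.
\end{abstract}
\maketitle

A finite-size scaling study of a second-order phase transition needs
observables on a whole interval of temperatures. Generalized ensembles
\cite{BeNe92,WaLa01} deliver them from one Markov chain Monte Carlo run.
Berg and Janke \cite{BeJa07} showed that the desired interval is much
wider than the reweighting range of a canonical simulation. They covered
it with a Wang-Landau (WL) recursion in the bond number (see also
\cite{YaKa02}) and a multibondic (MUBO) cluster simulation \cite{JaKa95}.
For the half-maximum range of the 2D Ising specific heat they measured
autocorrelation times $\sim L^z$ with $z=1.04\,(2)$, against
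$z=2.50\,(4)$ for multicanonical (MUCA) updating.

The smallest exponent we know of for this range is $0.55\,(2)$, measured
by Bittner and Janke \cite{BiJa11} for parallel tempering with cluster
updates. They also noted that the number of overlapping canonical
ensembles in the range grows asymptotically as $L^{1/2}\sqrt{\ln L}$.
Patching histograms pays this factor even if every canonical simulation
is free of critical slowing down. Optimized weights \cite{THT04,Wu05}
bring broad-histogram methods close to an ideal random walk, and lifting
\cite{VoLi26} has been reported to gain a factor of about six for the 2D
Ising model.

Here we first prove that no choice of weights takes the 2D MUBO cycling
time below order $L$ sweeps. We then construct a process which yields
exact samples along the entire temperature axis for the price of $O(1)$
sweeps in total. All results are analytical, and no simulations are
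reported.

Our lattices are periodic, with $N=L^D$ spins and $L\ge4$. We use the
temperature variable $x=e^{-2\beta}\in[0,1]$, so that each unsatisfied
link has weight $x$. In 2D the critical point is $x_c=\sqrt2-1$. The range
to be covered is $[x_-,x_+]$, of width $\triangle x$. If it is defined
by the points where the 2D specific heat has dropped to a fraction $r$ of
its maximum, then $\triangle x\sim L^{-r}$ \cite{BeJa07,BiJa11}. A sweep
stands for $DN$ elementary updates. Arithmetic operations, elementary
functions and uniform random numbers have unit cost. We write
$A\lesssim A'$ if $A\le cA'$ with $c$ independent of $L$ and $x$.

How fast can a MUBO simulation be? It alternates cluster flips, which
leave the bond number $B$ unchanged, with heat-bath updates of single
bonds. Consider an equilibrium run of $n$ link updates, with arbitrary
weights $W(B)$ and any fixed order of the links. Let $B_i$ be the bond
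number after update $i$, and $m_i$ its conditional mean given the spins
and all other bonds. Following the forward-backward decomposition of
Lyons and Zheng \cite{LyZh88}, write
\begin{equation} \label{LZ}
  B_i-B_{i-1}=(B_i-m_i)-(B_{i-1}-m_i)\,.
\end{equation}
Given the past, the new bond has the heat-bath distribution. Given the
future, so has the old bond. Hence the first terms in (\ref{LZ}) sum to a
martingale, the second terms sum to a martingale in reversed time, and
each sum has variance at most $n/4$.

A passage between two bond numbers a distance $\triangle B$ apart changes
one of these martingales by at least $\triangle B/2$. For each martingale,
set a mark whenever it has moved by at least $\triangle B/4$ since the
previous mark. Every passage contains a mark. By orthogonality of the
increments, each martingale sets on average at most
$(n/4)/(\triangle B/4)^2$ marks. A cycle consists of two passages, so the
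expected number of cycles is at most $4n/(\triangle B)^2$.

The canonical mean of $B$ is $1-x$ times the mean number of satisfied
links. The latter decreases with $x$ and is at least $DN/2$. The bond
numbers belonging to $x_-$ and $x_+$ therefore differ by
$\triangle B\ge DN\triangle x/2$, and the mean number of sweeps per cycle
obeys
\begin{equation} \label{lower}
  \tau_{\rm cyc}^{\rm MUBO}\ \ge\ \frac{(\triangle B)^2}{4DN}
  \ \ge\ \frac{D}{16}\,L^D\,(\triangle x)^2\,.
\end{equation}
In 2D this is of order $L^{2-2r}$, and of order $L^2$ for the full range.
For $r=1/2$ the exponent is at least 1, close to the value measured in
Ref.~\cite{BeJa07}. The optimization of weights suggested there cannot
reduce it below 1.

To do better we let $x$ move steadily and drive the configuration so that
its distribution follows without lag. This is the idea of escorted
simulations \cite{VaJa08}. It calls for jump rates which solve a continuity
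equation on configuration space. For the Ising model such rates have been
approximated by neural networks \cite{HoAl25,OuZh25}. We obtain them in
closed form from the Pfaffian solution. Pfaffians have long been used for
exact sampling at one temperature, with $O(N^{3/2})$ operations per
configuration \cite{Wi97,ThMi09}; see also \cite{Liu26}. Exact sampling at
all temperatures at once goes back to the omnithermal algorithm of Propp
and Wilson \cite{PrWi96}, which has to wait for the critical single-bond
dynamics to coalesce. Our construction has two steps:

\begin{enumerate}

\item Find a positive ensemble which is a fixed average of normalized
      Pfaffian expansions.

\item Find for each expansion a conserved current of worm moves which
      generates its $x$ derivative.

\end{enumerate}

From now on $D=2$. We describe a configuration by its domain walls $\eta$,
a subgraph of the dual torus with even degree at every site. The energy is
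$2|\eta|$ up to a constant. The winding numbers of $\eta$ modulo two,
$h\in\{00,10,01,11\}$, tell whether the spins are periodic or antiperiodic
in the two directions. Let $Y_h$ be the sum of $x^{|\eta|}$ over
sector $h$. Then
\begin{equation} \label{Y}
  Y_{10}=Y_{01}\,,\qquad Y_h\le Y_{00}\,.
\end{equation}
The inequality holds because antiperiodic seams only insert signs into the
high-temperature expansion.

We use Fisher's dimer representation \cite{Fi66,McWu73}. Each dual site is
replaced by a city of six vertices: four terminals
${\sf e},{\sf n},{\sf w},{\sf s}$, facing east, north, west and south, and
two inner vertices ${\sf p},{\sf q}$. The seven oriented edges of a city
have weight 1 and are
\begin{equation} \label{city}
  {\sf p}\to{\sf n}\to{\sf e}\to{\sf p}\,,\quad
  {\sf q}\to{\sf s}\to{\sf w}\to{\sf q}\,,\quad {\sf p}\to{\sf q}\,.
\end{equation}
Facing terminals of neighboring cities are joined by long edges of weight
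$x$, oriented westward or southward. Every vertex has three neighbors. A
city has no even cycle, so a subset of its vertices can be covered by
internal dimers in at most one way. A covering exists when an even number
of terminals is removed. Dimer coverings thus correspond one-to-one to
configurations $\eta$, given by their long dimers.

Let $K$ be the antisymmetric matrix in which $K_{ij}$ is the weight of the
edge $i\to j$. Its Pfaffian is the sum over coverings
$\{i_1j_1,i_2j_2,\dots\}$ of
\begin{equation} \label{w}
  w(\eta)={\rm sgn}(i_1,j_1,i_2,j_2,\dots)\prod_l K_{i_lj_l}\,,
\end{equation}
where we number the vertices so that $w(\emptyset)=1$. In momentum space,
elimination of ${\sf p}$ and ${\sf q}$ leaves the matrix
\begin{equation}
  \begin{pmatrix} 0&b_1&-1&1\\ -\bar b_1&0&-1&-1\\
                  1&1&0&b_2\\ -1&1&-\bar b_2&0 \end{pmatrix},
  \quad b_j=-1-xe^{ik_j}\,,
\end{equation}
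on $({\sf e},{\sf w},{\sf n},{\sf s})$. Its determinant is
$4+|b_1b_2|^2-4\,{\rm Re}\,b_1\,{\rm Re}\,b_2$, which gives the familiar
$\det K=\prod_k{\cal D}(k)$ with
\begin{eqnarray} \nonumber
  {\cal D}(k)&=&(1-2x-x^2)^2\\ \label{Dk}
  &&+\,2x(1-x^2)(2-\cos k_1-\cos k_2)\,.
\end{eqnarray}

Every face has three clockwise edges. When this number is odd for all faces
of a graph on the torus, the sign of $w(\eta)$ depends only on $h$, and the
product of the four signs is $-1$ \cite{Ka61,CiRe07}. With a single minus
sign (\ref{Y}) would give ${\rm Pf}\,K>0$, whereas ${\cal D}(0)=0$ at
$x_c$. The signs are therefore $(+,-,-,-)$.

The zero mode makes $K$ itself unsuitable. We use the three matrices $K^s$,
$s=1,2,3$, obtained by reversing the long edges across the first seam of
the torus, across the second, or across both. Their momenta are odd
multiples of $\pi/L$ in each twisted direction, so they are invertible for
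all $x$. Their terms are $w_s=\epsilon_s(h)\,x^{|\eta|}$ with
$\epsilon_1=(+,+,-,+)$, $\epsilon_2=(+,-,+,+)$ and $\epsilon_3=(+,+,+,-)$.
Their Pfaffians are
\begin{equation} \label{Zs}
  Z_1=Z_2=Y_{00}+Y_{11}\,,\quad Z_3=Y_{00}+2Y_{10}-Y_{11}\,.
\end{equation}
Write ${\cal D}=2x(1-x^2)[\cosh\mu(k_1)-\cos k_2]$ and take the product
over $k_2$. This yields
\begin{equation} \label{rho}
  \rho\equiv Z_3/Z_1=\prod_{k_1}\coth\left[L\mu(k_1)/2\right],
\end{equation}
where $k_1\in(-\pi,\pi]$ runs over the twisted momenta. From
$\cosh\mu\ge2-\cos k_1$ we have $\mu\gtrsim|k_1|$. Equations (\ref{Y}),
(\ref{Zs}) and (\ref{rho}) show that $1\le\rho\le3$ and $Z_s\ge Y_{00}$.

Our ensemble is
\begin{equation} \label{P}
  P_x(\eta)=\frac13\sum_{s=1}^3\frac{w_s(\eta)}{Z_s}
           =\frac{c_h\,x^{|\eta|}}{3Z_3}\,,
\end{equation}
with $c_h=(2\rho+1,\,1,\,1,\,2\rho-1)$. Although the individual $w_s$ have
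signs, $P_x$ is a probability distribution, and it is positive for $x>0$.
Conditioned on $h=00$ it is exactly the canonical ensemble with periodic
boundary conditions, up to a global spin flip. Since $c_{00}$ is the sum of
the other three coefficients, (\ref{Y}) implies
\begin{equation} \label{half}
  P_x(h=00)\ \ge\ 1/2\quad\mbox{for all $x$ and $L$}\,.
\end{equation}
This completes step~1.

For step~2 fix $s$ and drop this index. Call dimer coverings closed states.
An open state $\omega=(u,v,M)$ consists of a tail $u$, a head $v\ne u$, and
a dimer covering $M=\{i_1j_1,\dots\}$ of all other vertices. We give it the
amplitude
\begin{equation} \label{amp}
  a(\omega)={\rm sgn}(u,v,i_1,j_1,\dots)\prod_l K_{i_lj_l}\,.
\end{equation}
The moves are those of the usual dimer worm \cite{PrSv01,SaMo06}. Each
neighbor $y$ of the head defines a state $\omega^y$:

\begin{enumerate}

\item For $y\ne u$ let $yy'$ be the dimer of $M$ at $y$. Replace it by $vy$
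      and make $y'$ the head. Then $(\omega^y)^y=\omega$.

\item For $y=u$ add the dimer $uv$. The state $\omega^u$ is closed, and
      $w(\omega^u)=a(\omega)K_{uv}$.

\end{enumerate}

In the first case the two amplitudes contain, apart from common factors,
${\rm sgn}(u,v,y,y',\dots)K_{yy'}$ and ${\rm sgn}(u,y',y,v,\dots)K_{yv}$.
The permutations differ by one transposition, so that
\begin{equation} \label{flip}
  a(\omega^y)\,K_{y'y}=-\,a(\omega)\,K_{vy}\,.
\end{equation}
With a dot for $d/dx$, define the guide and the current by
\begin{eqnarray} \label{g}
  g&=&K^{-1}\dot K\,,\\ \label{j}
  j(\omega,\omega^y)&=&\frac{a(\omega)}{2Z}
  \left[K_{vy}\,g_{yu}-\delta_{yu}\,\dot K_{vu}\right].
\end{eqnarray}
By (\ref{flip}) the current between two open states is antisymmetric. For
closed $\eta$ we set $j(\eta,\omega)=-j(\omega,\eta)$. At every open state
the current is conserved:
\begin{equation} \label{kirchhoff}
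  \sum_y j(\omega,\omega^y)=\frac{a(\omega)}{2Z}\,(Kg-\dot K)_{vu}=0\,.
\end{equation}
A closed state $\eta$ is adjacent to one open state $\omega_u$ for each
vertex $u$, obtained by removing the dimer $uv$ at $u$. From (\ref{j}),
\begin{equation} \label{jclose}
  j(\omega_u,\eta)=\frac{w(\eta)}{2Z}
  \left[\frac{\chi_u}{x}-g_{uu}\right],
\end{equation}
where $\chi_u=1$ if this dimer is long and $\chi_u=0$ otherwise. Now
$\sum_u\chi_u=2|\eta|$, and ${\rm tr}\,g=2\dot Z/Z$ because $\det K=Z^2$.
The sum of (\ref{jclose}) over $u$ is thus the derivative of $w(\eta)/Z$.
It follows that $J=(j_1+j_2+j_3)/3$ is antisymmetric, is conserved at open
states, and satisfies
\begin{equation} \label{continuity}
  \sum_u J(\omega_u,\eta)=\dot P_x(\eta)\,.
\end{equation}

We turn this current into jump rates as Bell did for quantum currents
\cite{Be86}. Let $J^+=\max(J,0)$. A heating pass proceeds as follows.

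\begin{enumerate}

\item Start from $\eta=\emptyset$ at $x=0$, and increase $x$ continuously.

\item In the closed state $\eta$, open a worm at $u$ with the rate
      $J^+(\eta,\omega_u)/P_x(\eta)$ per unit of $x$.

\item While the worm is open keep $x$ fixed, and move from $\omega$ to
      $\omega^y$ with probability proportional to $J^+(\omega,\omega^y)$.
      When it closes, continue with rule~2.

\end{enumerate}

For cooling, $x$ decreases and $J$ is replaced by $-J$. By (\ref{jclose})
the opening rates for heating $(+)$ and cooling $(-)$ are
\begin{equation} \label{rate}
  \frac12\left[\pm\left(
  \frac{\sum_s\epsilon_s(h)\,g^s_{uu}/Z_s}{\sum_s\epsilon_s(h)/Z_s}
  -\frac{\chi_u}{x}\right)\right]^+ .
\end{equation}
Of the partition functions only the ratio $\rho$ enters the rules. A
completed worm is never rejected.

To prove exactness, suppose that the closed states have distribution $P_x$.
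Worms are then injected with intensities $J^+(\eta,\omega_u)$. We claim that
the intensity with which any move is made during the first $n$ steps of the
worms is at most its $J^+$. This is true for $n=1$. If it is true for $n$,
the arrivals at an open state are bounded by the total current flowing in.
By (\ref{kirchhoff}) this equals the total current flowing out, and rule~3
gives the claim for $n+1$.

Letting $n\to\infty$, we see that worms have finite mean length and close
with probability one. The total intensity of closing moves thus equals that
of opening moves. By (\ref{kirchhoff}) it also equals the sum of $J^+$ over
all closing moves, so each closing move attains its bound. Gain minus loss
at $\eta$ is then the left-hand side of (\ref{continuity}), which means that
$P_x$ solves the master equation of the process. The rates (\ref{rate}) are
bounded, for cooling on every interval $x\ge x_->0$, so the solution is
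unique. We conclude that {\em the configuration has exactly the distribution
$P_x$ at every $x$}, during heating as well as during any subsequent cycles.

The same argument bounds the mean number $R(x)$ of worm moves per unit of
$x$:
\begin{equation} \label{R}
  R(x)\le\sum_{\omega\ {\rm open}}\sum_y|J(\omega,\omega^y)|\,.
\end{equation}
To estimate it put $t=|x-x_c|+1/L$. We say that a matrix has size $\theta$
if the moduli of its entries are $\lesssim\theta$ and their sum over each
column is $\lesssim\theta/t$.

We first show that each $g^s$ has size 1. Let
$\lambda^2=(x-x_c)^2+2-\cos k_1-\cos k_2$. By (\ref{Dk}),
${\cal D}\gtrsim\lambda^2$, and the $k$ gradient of ${\cal D}$ is
$O(\lambda)$. At $x=x_c$, $k=0$ the $6\times6$ Fourier transform of $K$ is
antisymmetric and singular. Its rank is at most four, so its adjugate
vanishes there. By Cramer's rule the entries of $\hat g(k)$ are therefore
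trigonometric polynomials of magnitude $O(\lambda)$ divided by ${\cal D}$,
and
\begin{equation} \label{symbol}
  |\partial_k^n\,\hat g(k)|\lesssim\lambda^{-1-n}\,,\quad 0\le n\le3\,.
\end{equation}
The entries of $g^s$ are thus $\lesssim N^{-1}\sum_k1/|k|\lesssim1$. For
the column sums, split $\hat g$ by a smooth partition of unity into pieces
on which $\lambda$ is within a factor two of $\kappa$, with $\kappa$ a power
of two. Each piece is supported on an area $O(\kappa^2)$. By (\ref{symbol})
and integration by parts, its Fourier coefficient at $d\in\mathbb{Z}^2$ is
$\lesssim\kappa\,(1+\kappa|d|)^{-3}$, which sums to $O(1/\kappa)$. The
kernel on the torus is a signed sum over periodic images and obeys the same
bound on its sum. The allowed momenta have $\lambda\gtrsim t$, so only
pieces with $\kappa\gtrsim t$ contribute. Their total is $O(1/t)$, as
claimed.

Next we need the total weight of the open states with given $u$ and $v$.
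Their long dimers, $|M|$ in number, determine $M$. They form a subgraph
whose odd sites are the cities of $u$ and $v$, or an even subgraph if these
cities coincide. Hence
\begin{equation} \label{G}
  \frac{1}{Z_s}\sum_M x^{|M|}\le\frac{\sum_hY_h}{Z_s}\,G(u,v)\le4\,G(u,v)\,,
\end{equation}
where $G\le1$ is the spin correlation between the two cities in the periodic
Ising model with coupling ${\rm artanh}\,x$.

At distances beyond $2\ell+2$ in the maximum norm, Griffiths' inequality
gives $G\le m(\ell)^2$. Here $m(\ell)$ is the magnetization at the center of
a box of radius $\ell$ with plus boundary conditions. At $x_c$ the product
$\ell^{1/8}m(\ell)$ has a finite limit \cite{CHI15}. Further, $m(\ell)$ is
the probability that a Fortuin-Kasteleyn cluster joins the center to the
boundary \cite{FK72}. The box has $O(\ell^2)$ links, so for small $t$ this
probability differs from its critical value by at most a factor
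$\exp[O(\ell^2t)]$. With $\ell=\lfloor t^{-4/9}\rfloor$ that factor is
bounded. For every matrix $f$ of size $\theta$ we obtain
\begin{equation} \label{sum}
  \sum_{u,v}G(u,v)\,|f_{vu}|
  \lesssim\theta N\left(\ell^2+\frac{\ell^{-1/4}}{t}\right)
  \lesssim\frac{\theta N}{t^{8/9}}\,.
\end{equation}
If $t$ is not small, the final bound follows from $G\le1$.

We insert (\ref{j}) and (\ref{G}) into (\ref{R}), and apply (\ref{sum}) to
$f_{vu}=\sum_y(\delta_{yu}+\sum_s|g^s_{yu}|)$, where $y$ runs over the
neighbors of $v$. The result is $R(x)\lesssim Nt^{-8/9}$. The singularity at
$x_c$ is integrable, and for every range
\begin{equation} \label{main}
  \int_{x_-}^{x_+}R(x)\,dx\ \lesssim\ N\,(\triangle x)^{1/9}\,.
\end{equation}
In particular, {\em a pass through all temperatures takes $O(N)$ moves on
average}. This order cannot be improved, because the mean of $|\eta|$ has to
grow from 0 to order $N$. We have not tried to optimize the exponent $1/9$.

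It remains to show that (\ref{main}) also bounds the arithmetic. The sector
$h$ and the signs of the three amplitudes are updated in constant time, the
signs by (\ref{flip}). The common factor $x^{|M|}$ cancels in rule~3.
Opening times are generated by thinning. The first term of (\ref{rate}) is
bounded because $g^s$ has size 1 and $c_h\ge1$. So we propose each vertex at
a constant rate, and for cooling we also propose the ends of long dimers,
kept in a list, at the rate $1/(2x)$. The total proposal rate exceeds the
total opening rate by $O(N)$.

The guide is needed at arbitrary $x$. As $K^s$ is linear in $x$,
\begin{equation} \label{series}
  g(x_0+\delta)=\sum_{i\ge0}(-\delta)^i\,g(x_0)^{i+1}\,.
\end{equation}
For $|\delta|$ up to a small constant times $t(x_0)$, term $i$ has size
$2^{-i}$. Therefore $O(\ln L)$ expansion points cover $[0,1]$. At each of
them we tabulate the first $\lceil2\log_2N\rceil$ powers of $g$ by fast
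Fourier transforms. We also tabulate, entry by entry, the tail sums of the
moduli of these terms at the largest $|\delta|$, adding $O(N^{-2})$ for the
terms not stored. This takes $O(N\ln^3L)$ operations and $O(N\ln^2L)$
memory, once for each lattice size. It takes the place of the WL recursion.

A decision under rule~3 compares a uniform random number with the cumulative
probabilities of the three moves. We refine these only until the comparison
is settled. Stage $n$ uses $n$ terms of (\ref{series}) and the $O(n)$ factors
of (\ref{rho}) with smallest $|k_1|$, which fix $\rho$ to within $2^{-n}$.
Each further stage costs $O(1)$ operations. After stage $n$ the currents out
of $\omega$ are known to within $x^{|M|}f_{vu}/Z_1$, with a known matrix $f$
of size $2^{-n}+1/N$.

The probability that the comparison is still unsettled is at most a constant
times this error divided by $\sum_yJ^+(\omega,\omega^y)$. That denominator
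also bounds the intensity of visits to $\omega$. By (\ref{G}) and
(\ref{sum}), the mean number of decisions per unit of $x$ which survive stage
$n$ is therefore
\begin{equation} \label{stages}
  \lesssim\ (2^{-n}+1/N)\,N\,t^{-8/9}\,.
\end{equation}
The thinning decisions obey the same bound, since the rates (\ref{rate}) are
known to within $O(2^{-n}+1/N)$. The sum of (\ref{stages}) over the stages is
$O(Nt^{-8/9})$. The $O(t^{-8/9})$ decisions which exhaust the tables are
settled by direct Fourier summation, at a cost $O(N)$ each. No truncation
error is made, and the mean number of operations obeys the bound
(\ref{main}).

\begin{table}[tb]
\caption{Cost in sweeps of covering the half-maximum range of the 2D Ising
specific heat, $\triangle x\sim L^{-1/2}$. The first three rows are measured
integrated autocorrelation times, for parallel tempering multiplied by the
number of replicas. The last three rows are proved here.
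\label{tab_cost}} \smallskip
\centering
\begin{tabular}{lcc} \hline\hline
method & sweeps & source \\ \hline
WL/MUCA & $L^{2.50(4)}$ & \cite{BeJa07}\\
WL/MUBO & $L^{1.04(2)}$ & \cite{BeJa07}\\
parallel-tempering cluster & $L^{0.55(2)}$ & \cite{BiJa11}\\ \hline
MUBO cycle, any weights & $\gtrsim L$ & (\ref{lower})\\
guided worm, cycle & $\lesssim L^{-1/18}$ & (\ref{main})\\
guided worm, independent pass & $\lesssim 1$ & (\ref{main})\\ \hline\hline
\end{tabular} \end{table}

Table~\ref{tab_cost} compares the methods. A cycle through a narrow range
changes only a vanishing fraction of the links, so its cost should not be
read as a decorrelation time. The appropriate entry is the last one. Passes
started from the ground state are independent, and each costs $O(1)$ sweeps.
By (\ref{half}), $n$ passes supply at every temperature on average at least
$n/2$ independent and exactly canonical configurations with periodic boundary
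conditions. Configurations of one pass at different temperatures are
correlated, as in any generalized-ensemble run. Thus $z=0$ for every $r$ and
for the full range. The gain over one MUBO cycle is at least of order $L$ for
$r=1/2$, and of order $L^2$ for the full range.

No reweighting is required, and the energy is known along the whole pass at
no extra cost. Magnetic observables can be followed as well. Draw one uniform
number for each link of the spin lattice, and set a bond whenever the link
carries no wall and its number exceeds $x$. For $h=00$ these bonds have the
Fortuin-Kasteleyn distribution \cite{FK72}. They change $O(N)$ times per pass
on average. Dynamic connectivity algorithms \cite{HDT01,ElWe13} maintain the
clusters, together with sums over their sites, in amortized time $O(\ln^2L)$
per change. The cluster estimators of the susceptibility and of the structure
factor used in Ref.~\cite{BeJa07} are therefore obtained as functions of $x$
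with $O(N\ln^2L)$ operations per pass.

We close with the limits of these results. The bound (\ref{lower}) holds in
every dimension, and the current (\ref{j}) exists for any invertible
antisymmetric matrix which depends smoothly on a parameter. But the positive
ensemble (\ref{P}) rests on the Pfaffian solution in zero field, and we
obtain no faster algorithm for the 3D Ising model. The constants in
(\ref{main}), and with them the lattice size at which guided worms overtake
cluster updates in CPU time, remain to be measured.

\end{document}
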